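# Positive cells of classical Weyl groups

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Let $W$ be a Weyl group of type $B_n$, $C_n$ or $D_n$. Each family $c$ of irreducible representations of $W$ is indexed by a subset of a symplectic $\mathbf F_2$-vector space $V$, see [L1]. In [L6] Lusztig constructed a basis of the Grothendieck group of $c$ out of isotropic subspaces of $V$ and showed that its members have a positivity property. The largest of these subspaces give the constructible representations, which are those carried by the left cells [L3].

In this paper we go in the opposite direction. We start from the positivity properties of a left cell and classify all modules with a basis which have these properties. We find that each of them comes from a maximal isotropic subspace of $V$. We also find a second invariant, of cohomological nature. Because of it, in large rank most of these modules do not come from a module category.

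**0.2.** Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathcal A=\mathbf Z[v,v^{-1}]$, with $(T_s-v)(T_s+v^{-1})=0$ for each simple reflection $s$. Let $(C_w)$ be the basis of [KL] for which $C_s=T_s+v^{-1}$. A *positive cell* is an $\mathcal H$-module $\mathcal M$ with a finite nonempty $\mathcal A$-basis $\beta$ such that (i)–(iv) hold.

(i) The action is given by a $W$-graph. That is, there are sets $\tau(b)$ of simple reflections and numbers $\mu(b',b)\in\mathbf N$ such that $C_sb=(v+v^{-1})b$ if $s\in\tau(b)$, and $C_sb=\sum_{b';\,s\in\tau(b')}\mu(b',b)b'$ otherwise.

(ii) No proper nonempty subset of $\beta$ spans a submodule.

(iii) The matrix of every $C_w$ has entries in $\mathbf N[v,v^{-1}]$.

(iv) There is a symmetric bilinear form on $\mathcal M$, with values in $\mathbf Q(v)$, such that $C_{w^{-1}}$ is adjoint to $C_w$ and $(b,b')\in\delta_{b,b'}+v^{-1}\mathbf Q[[v^{-1}]]$ for $b,b'\in\beta$.

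Isomorphisms are required to preserve the bases. We write $[\mathcal M]$ for the representation of $W$ over $\mathbf Q$ obtained by setting $v=1$ and letting $s$ act as $1-C_s$. The module of a left cell is a positive cell, see 3.1.

**0.3.** We recall from [L6, 2.8] the description of a family $c$. The space $V$ has a basis $e_1,\dots,e_{2d}$, with $(e_i,e_j)=1$ exactly when $|i-j|=1$. There is a subset $V_0\subset V$ and a bijection $x\mapsto E_x$ from $V_0$ to $c$. There is a collection $\mathcal F$ of $d$-dimensional subspaces contained in $V_0$, denoted $\mathcal F_*(V)$ in [L6], such that the constructible representations of $c$ are the sums $\bigoplus_{x\in X}E_x$, $X\in\mathcal F$. Both $V_0$ and $\mathcal F$ are made explicit in 1.1. The entry of the Fourier matrix at $E_x,E_{x'}$ is $2^{-d}(-1)^{(x,x')}$.

Let $Q$ be the quadratic form on $V$ with polar form $(\,,)$ which vanishes on each $e_i$. By a *Lagrangian* we mean a subspace of dimension $d$ on which $Q=0$. There are $\prod_{i=0}^{d-1}(2^i+1)$ Lagrangians, and the members of $\mathcal F$ are among them.

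**0.4.** For a Lagrangian $L$, let $\mathcal P(L)$ be the set of planes of $L$ which are contained in some member of $\mathcal F$. For an $\mathbf F_2$-valued function $f$ and a plane $P$ in its domain we set $\partial f(P)=\sum_{x\in P}f(x)$.

Let $\mathcal Z(L)$ be the space of functions $\kappa:\mathcal P(L)\to\mathbf F_2$ with the following property: for each $X\in\mathcal F$, the restriction of $\kappa$ to the planes of $L\cap X$ equals $\partial f$ for some $f:L\cap X\to\mathbf F_2$. We set
$$\mathcal E(L)=\mathcal Z(L)/\{\partial f;\ f:L\cap V_0\to\mathbf F_2\}.$$
The main result is the following classification.

**Theorem 0.5.** *The isomorphism classes of positive cells are in bijection with the triples $(c,L,\kappa)$, where $c$ is a family, $L$ is a Lagrangian in the corresponding space $V$, and $\kappa\in\mathcal E(L)$. If $\mathcal M$ corresponds to $(c,L,\kappa)$, then*
$$[\mathcal M]=\bigoplus_{x\in L\cap V_0}E_x.$$
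*Moreover $L\cap V_0$ spans $L$, so that $[\mathcal M]$ determines $c$ and $L$.*

The proof occupies §§1–3. It gives an explicit construction of $\mathcal M$ from $(c,L,\kappa)$.

**0.6.** We note three consequences.

(a) *Two representations in $c$ occur together in some positive cell if and only if their entry in the Fourier matrix is positive.*

Indeed, $Q=0$ on $V_0$, and two zeros of $Q$ lie in a common Lagrangian exactly when they are orthogonal. Thus the signs in the Fourier matrix of $c$ are determined by the axioms in 0.2.

(b) *A positive cell which carries a constructible representation is isomorphic to the module of a left cell.*

Indeed, $\mathcal E(X)=0$ for $X\in\mathcal F$, by definition.

(c) *A member of the new basis of* [L6] *is carried by a positive cell if and only if it is constructible.*

Indeed, such a member is given by a subspace contained in $V_0$. If this subspace is $L\cap V_0$, it equals $L$ and so has dimension $d$.

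**0.7.** A positive cell belonging to $c$ is equivalent to a based module over the asymptotic ring $J_c$, see §3. This ring is the Grothendieck ring of Lusztig's asymptotic tensor category $\mathcal J_c$. We call the cell *categorifiable* if the based module is the Grothendieck group of a semisimple module category over $\mathcal J_c$. By [MMMTZ], the indecomposable module categories classify the graded simple transitive 2-representations of Soergel bimodules belonging to $c$.

**Theorem 0.8.** *For each Lagrangian $L$, exactly one of the cells $(c,L,\kappa)$ is categorifiable. An indecomposable semisimple module category over $\mathcal J_c$ is determined up to equivalence by the representation of $W$ which it carries.*

**Theorem 0.9.** (a) *If $d\ge6$, there is a Lagrangian $L$ with*
$$\dim\mathcal E(L)\ge\max(1,2^{\lfloor(d+1)/4\rfloor-3}).$$
*Hence positive cells which are not categorifiable exist in types $B_n,C_n$ for $n\ge42$ and in type $D_n$ for $n\ge49$.*

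(b) *The number $p(W)$ of positive cells satisfies*
$$\tfrac14\sqrt n-O(1)\le\log_2\log_2p(W)\le2\sqrt n+O(1).$$
*Only $2^{O(n)}$ of them are categorifiable.*

These two theorems are proved in §4 and §5.

**0.10.** The problem of classifying $W$-graphs by positivity was raised by Stembridge [S1]. He showed that a finite $W$ has only finitely many *admissible* cells [S2]. In type $A$ these are the Kazhdan–Lusztig cells, by Nguyen [N]. Modules on which all $C_w$ act positively were studied by Kildetoft and Mazorchuk [KM], who proved that a transitive one contains a special representation. The classification of module categories is due to [O], [BFO], [MMMTZ]; it presupposes a categorical action, which we do not.

Our main input is the description of $J_c$ conjectured in [L4] and proved in [BFO]. The argument in 3.2 adapts the positivity arguments of [L2]. The circular symmetry in §1 was noticed in [L7]; for the Catalan combinatorics of $\mathcal F$ see also [LS]. The group $\mathcal E(L)$ is of the same kind as the obstruction in Mermin's parity proofs of contextuality [M].

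Positive cells are admissible (3.3), so the lower bound in 0.9(b) applies to admissible cells as well. We do not classify the admissible cells which fail (iii) or (iv), and we do not treat exceptional Weyl groups.

**0.11.** *Notation.* We write $[i,j]=\{i,i+1,\dots,j\}$. The span of $x,x',\dots$ is $\langle x,x',\dots\rangle$. A plane is a subspace of dimension two. For Lagrangians $L,L'$ we set $\rho(L,L')=d-\dim(L\cap L')$; this is a metric.

## 1. The sets $L\cap V_0$

**1.1.** Let $N=2d+2$. Place the points $1,\dots,N$ on a circle and read them modulo $N$. We identify $V$ with the space of subsets of even cardinal, each subset being identified with its complement. Here $e_j=\{j,j+1\}$, and we use this notation for all $j$ modulo $N$. Any $2d$ consecutive $e_j$ form a basis of $V$.

Set $\nu(A)=\frac12\sum_{j\in A}(-1)^j$. Then $(A,A')=|A\cap A'|\bmod2$ and $Q(A)=\nu(A)\bmod 2$. In these terms the definitions of [L6, 1.11, 1.12, 2.1] read as follows. We have $V_0=\{A;\nu(A)=0\}$. A member of $\mathcal F$ is the span of the arcs of a noncrossing perfect matching of the $N$ points.

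If $d\ge1$, deleting the points $j,j+1$ identifies $e_j^\perp/\langle e_j\rangle$ with the analogous space for $d-1$. This preserves $\nu$. It carries the members of $\mathcal F$ containing $e_j$ bijectively to the analogue of $\mathcal F$.

**1.2.** We use some standard facts on quadratic spaces. For $d\ge1$ the Lagrangians are of two *types*, and $\rho(L,L')$ is even exactly when $L,L'$ have the same type. If $Q=0$ on a subspace $Z$, then $(L\cap Z^\perp)+Z$ is a Lagrangian for every Lagrangian $L$. If moreover $\dim Z=d-1$, exactly two Lagrangians contain $Z$. It follows that:

(a) *If $X,X',L$ are Lagrangians and $\rho(X,X')=1$, then exactly one of $L\cap X$, $L\cap X'$ is contained in $X\cap X'$.*

For $e\ne0$ with $Q(e)=0$ we set $L[e]=(L\cap e^\perp)+\langle e\rangle$. We have $\rho(L,L[e])\le1$, and $L[e][e']=L[e'][e]$ when $(e,e')=0$. Moreover:

(b) *If $X$ is a Lagrangian containing $e$, then $L[e]\cap X=(L\cap X)+\langle e\rangle$.*

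**1.3.** Assume that $d\ge1$. If a noncrossing matching contains two arcs $\{j,k\}$, $\{j+1,k'\}$, replacing them by $\{j,j+1\}$, $\{k,k'\}$ gives another noncrossing matching. Hence:

(a) *If $X\in\mathcal F$, then $X[e_j]\in\mathcal F$ for all $j$.*

Applying $[e_1],[e_3],\dots$ in turn takes any $X$ to $\langle e_1,e_3,\dots\rangle$. So any two members of $\mathcal F$ are joined by a chain in $\mathcal F$ whose consecutive terms are at distance $1$.

For $x\in V$, let $B(x)$ be the symmetric difference of $x$ with the set of odd points; it is defined up to complement. We have $x\in V_0$ if and only if $|B(x)|=d+1$. We have $(x,e_j)=0$ if and only if exactly one of $j,j+1$ lies in $B(x)$. Thus each $x\in V_0$ is orthogonal to some $e_j$. By 1.1 and induction, $x$ lies in some member of $\mathcal F$. Using (a) we deduce:

(b) *If $x\in V_0$ is orthogonal to a set of mutually orthogonal vectors $e_j$, then some $X\in\mathcal F$ contains $x$ and these vectors.*

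If $x\ne x'$, some $e_j$ is orthogonal to exactly one of $x,x'$. Hence by (b):

(c) *An element of $V_0$ is determined by the set of $X\in\mathcal F$ which contain it.*

**1.4.** Consider the following two conditions on a subset $S\subset V_0$.

$(S_1)$ *For $X\in\mathcal F$, the set $S\cap X$ is a subspace.*

$(S_2)$ *For $X,X'\in\mathcal F$ with $\rho(X,X')=1$, exactly one of $S\cap X$, $S\cap X'$ is contained in $X\cap X'$.*

They imply:

(a) *If $X\in\mathcal F$ and $S\cap X\not\subset e_j^\perp$, then $S\cap X[e_j]=S\cap X\cap e_j^\perp$.*

By 1.2(a), the set $L\cap V_0$ satisfies both conditions for any Lagrangian $L$. We show:

(b) *$L\cap V_0$ spans $L$.*

Using (a) repeatedly we find $X\in\mathcal F$ with $L\cap X=0$. If $e_j\notin X$, then by $(S_2)$ the space $L\cap X[e_j]$ contains a vector congruent to $e_j$ modulo $X$. These vectors lie in $L\cap V_0$ and span $V/X$, which has dimension $d$. This proves (b).

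**1.5.** Let $e=e_i$, $e'=e_{i+1}$ and $V'=\langle e,e'\rangle^\perp$. The $2d-2$ vectors $e_{i+3},\dots,e_{i+N-2}$ form a basis of $V'$. For a Lagrangian $\Lambda$ we can write
$$\Lambda[e]=\langle e\rangle\oplus K,\qquad\Lambda[e']=\langle e'\rangle\oplus K',$$
where $K,K'$ are Lagrangians of $V'$. We call $(K,K')$ the *pair* of $\Lambda$. We show:

(a) *We have $\rho(K,K')\le1$. If $K=K'$, then $\Lambda$ is one of the two Lagrangians $\langle e\rangle\oplus K$, $\langle e'\rangle\oplus K$, which have different types. Any $(K,K')$ with $\rho(K,K')=1$ is the pair of a unique $\Lambda$, and this $\Lambda$ contains neither $e$ nor $e'$.*

If $\Lambda$ contains $e$ or $e'$, it has the stated form and $K=K'$. Assume that it contains neither. It does not contain $e+e'$, since $Q(e+e')=1$. Hence $(\cdot,e)$ and $(\cdot,e')$ are independent on $\Lambda$, so that
$$\Lambda=(\Lambda\cap V')\oplus\langle k+e,k'+e'\rangle$$
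with $k,k'\in V'$ and $(k,k')=1$. Then $K=(\Lambda\cap V')+\langle k\rangle$ and $K'=(\Lambda\cap V')+\langle k'\rangle$ are at distance $1$. Conversely, given $K,K'$ at distance $1$, choose $k\in K-K'$ and $k'\in K'-K$. The displayed formula, with $K\cap K'$ in place of $\Lambda\cap V'$, defines a Lagrangian independent of the choices. This proves (a).

**Proposition 1.6.** *A subset $S\subset V_0$ which satisfies $(S_1)$ and $(S_2)$ equals $L\cap V_0$ for a unique Lagrangian $L$.*

Uniqueness follows from 1.4(b). We prove existence in 1.7–1.10 by induction on $d$, the case $d=0$ being trivial.

**1.7.** The image of $S\cap e_j^\perp$ in $e_j^\perp/\langle e_j\rangle$ again satisfies $(S_1)$ and $(S_2)$. By induction there is a Lagrangian $L_j$ containing $e_j$ such that

(a) $L_j\cap X=(S\cap X)+\langle e_j\rangle$ *for all $X\in\mathcal F$ containing $e_j$.*

Suppose that $e_j\in S$ for some $j$. If $X\in\mathcal F$ does not contain $e_j$, then $(S_2)$ gives $S\cap X\subset X[e_j]$. Thus $S\subset e_j^\perp$, and $S=L_j\cap V_0$ by (a) and 1.3(b). By $(S_2)$ this settles the case $d=1$.

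From now on we assume that $S$ contains no $e_j$. If $d=2$, the remaining nonzero elements of $V_0$ are the three diameters $\{j,j+3\}$, which together with $0$ form a Lagrangian. We have $S\cap\langle e_1,e_3\rangle=0$. Each diameter lies in a member of $\mathcal F$ at distance $1$ from $\langle e_1,e_3\rangle$ which contains no other diameter. By $(S_2)$, all three diameters lie in $S$. So we may assume that $d\ge3$.

By $(S_2)$, $\dim(S\cap X)$ changes by one at each step of a chain as in 1.3. Hence the Lagrangians $\Lambda$ of one of the two types satisfy $\dim(\Lambda\cap X)\equiv\dim(S\cap X)\bmod2$ for all $X\in\mathcal F$. We call this the type of $S$. From (a) we get:

(b) *Each $L_j$ has the type opposite to that of $S$.*

We show:

(c) *If $(e_i,e_j)=0$, then $L_i[e_j]=L_j[e_i]$.*

By (a) and 1.2(b), both sides meet any $X\in\mathcal F$ containing $e_i,e_j$ in $(S\cap X)+\langle e_i,e_j\rangle$. By 1.3(b) they have the same intersection with $V_0$. Now use 1.4(b).

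**1.8.** For a given $i$, write $L_i=\langle e_i\rangle\oplus K$ and $L_{i+1}=\langle e_{i+1}\rangle\oplus K'$, with $K,K'\subset V'$ as in 1.5. We show:

(a) *We can choose $i$ so that $\rho(K,K')=1$.*

By 1.7(b), $\rho(L_i,L_{i+1})=\rho(K,K')+1$ is even, so $\rho(K,K')$ is odd. If $e_j\in V'$, then by 1.7(c) the pair of $L_j$ is $(K[e_j],K'[e_j])$. Hence $\rho(K[e_j],K'[e_j])\le1$ by 1.5(a), and therefore $\rho(K,K')\le3$.

Suppose that $K\cap K'\ne0$. Choose $e_j\in V'$ not orthogonal to $K\cap K'$. Then $e_j\notin K+K'$, so
$$K[e_j]\cap K'[e_j]=(K\cap K'\cap e_j^\perp)\oplus\langle e_j\rangle.$$
This has the same dimension as $K\cap K'$, whence $\rho(K,K')=1$.

If $K\cap K'=0$, then $\rho(K,K')=d-1$ is odd and at most $3$, so $d=4$. In this case it suffices to find $i$ and a nonzero $x\in S$ orthogonal to $e_i$ and $e_{i+1}$, since such an $x$ lies in $K\cap K'$.

For $N=8$ there is only one zero of $Q$ outside $V_0$, namely the set of odd points. The space $L_1/\langle e_1\rangle$ has eight elements. Hence $S\cap e_1^\perp$ has at least six nonzero elements $x$. For each of them, divide the ten points into maximal runs lying inside or outside $B(x)$; one run begins at the point $2$. If no run has length one, the successive lengths are $(5,5)$ or $(k,l,5-k,5-l)$ with $k,l\in\{2,3\}$. This accounts for only five vectors. So some $x$ has a run $\{i+1\}$, and this $x$ is orthogonal to $e_i$ and $e_{i+1}$. This proves (a).

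**1.9.** Rotating the circle, we may assume that $i=1$ in 1.8(a). By 1.5(a) there is a Lagrangian $L$, containing neither $e_1$ nor $e_2$, with $L[e_1]=L_1$ and $L[e_2]=L_2$. By 1.7(b) it has the type of $S$. We show:

(a) *$L[e_j]=L_j$ and $e_j\notin L$ for all $j$.*

The second assertion follows from the first by comparing types. Suppose that the first is known for $i$ and $i+1$, and let $e_j$ be orthogonal to $e_i$ and $e_{i+1}$. By 1.7(c), $L[e_j]$ and $L_j$ have the same pair with respect to $e_i,e_{i+1}$.

If the two members of this pair are distinct, then $L[e_j]=L_j$ by 1.5(a). If they are equal, then $L[e_j]\ne L$, because $L$ contains neither $e_i$ nor $e_{i+1}$. So $L[e_j]$ and $L_j$ have the same type, and again they are equal by 1.5(a).

Taking $i=1$ gives (a) for $j\ne3,N$. Since $N\ge8$, taking $i=5$ gives the two remaining cases.

**1.10.** Let $X\in\mathcal F$. Its matching has at least two arcs joining adjacent points, say $e_j\ne e_k$. By 1.7(a), 1.9(a) and 1.2(b),
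$$(S\cap X)\oplus\langle e_j\rangle=(L\cap X)\oplus\langle e_j\rangle,$$
and likewise for $e_k$. Thus $S\cap X$ and $L\cap X$ have the same dimension $m$. We prove that they are equal by induction on $m$, the case $m=0$ being clear.

If $m=1$, the difference of their nonzero vectors lies in $\langle e_j\rangle\cap\langle e_k\rangle=0$. If $m\ge2$, two of the forms $(\cdot,e_l)$ are independent on $S\cap X$, and their kernels span $S\cap X$. By 1.4(a), each kernel has the form $S\cap X'$ with $X'\in\mathcal F$. It therefore lies in $L$ by induction. This completes the proof of 1.6.

## 2. Based modules over $J_c$

**2.1.** We recall some facts from [L2], [L5, §§13–15, 18]. Write $C_yC_w=\sum_zh_{y,w,z}C_z$. Then $h_{y,w,z}\in\mathbf N[v,v^{-1}]$ has degree at most $\mathbf a(z)$, and it vanishes unless $\mathbf a(z)\ge\mathbf a(y),\mathbf a(w)$. The coefficients of $v^{\mathbf a(z)}$ are the structure constants of a ring $J$ with basis $(t_w)$.

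We have $J=\bigoplus_cJ_c$, where $J_c$ is spanned by a two-sided cell. On this cell $\mathbf a$ has a constant value $\mathbf a(c)$.

Each left cell $\Gamma$ contains a distinguished involution $w_\Gamma$. The elements $t_\Gamma=t_{w_\Gamma}$ are orthogonal idempotents with sum $1$. The product $t_zt_\Gamma$ is $t_z$ if $z\in\Gamma$ and is $0$ otherwise. If $t_\Gamma t_z\ne0$, then $z$ and $w_\Gamma$ have the same left descent set. If $h_{y,w_\Gamma,z}\ne0$ and $z\notin\Gamma$, then $\mathbf a(z)>\mathbf a(w_\Gamma)$.

The formula
$$\phi(C_y)=\sum_\Gamma\sum_{z\in\Gamma}h_{y,w_\Gamma,z}t_z$$
defines a homomorphism $\mathcal H\to\mathcal A\otimes J$. It becomes an isomorphism over $\mathbf Q(v)$, and also over $\mathbf Q$ at $v=1$. Under it the simple $\mathbf Q\otimes J_c$-modules correspond to the members of $c$. The rank of $t_\Gamma$ on such a module is the multiplicity of that member in the representation carried by $\Gamma$. Finally:

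(a) *On a $J_c$-module, $\phi(C_y)$ acts as $v^{\mathbf a(c)}t_y$ plus terms of lower degree. It acts as $0$ if $\mathbf a(y)>\mathbf a(c)$.*

**2.2.** We fix $c$. One of $\langle e_1,e_3,\dots\rangle$, $\langle e_2,e_4,\dots\rangle$ is Lusztig's group $\mathcal G$, and the other is identified with its character group. A left cell $\Gamma$ belonging to $c$ carries the constructible representation of some $X_\Gamma\in\mathcal F$, and every member of $\mathcal F$ occurs. The space $X_\Gamma$ is the sum of a subgroup $H_\Gamma\subset\mathcal G$ and its annihilator in the character group [L6, 2.8].

Let $Y=\bigsqcup_\Gamma\mathcal G/H_\Gamma$. The following theorem was conjectured in [L4] and proved in [BFO]; see also [LO, §6].

(a) *The category $\mathcal J_c$ is equivalent to the category of $\mathcal G$-equivariant vector bundles on $Y\times Y$ under convolution. The $t_w$ correspond to the simple bundles, $w\mapsto w^{-1}$ corresponds to duality, and $t_\Gamma$ corresponds to the trivial line bundle on the diagonal of $\mathcal G/H_\Gamma$.*

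A simple bundle on $\mathcal G/H_{\Gamma'}\times\mathcal G/H_\Gamma$ is given by an element of $\mathcal G/(H_\Gamma+H_{\Gamma'})$ and a character of $H_\Gamma\cap H_{\Gamma'}$. Together these form an element $u\in V/(X_\Gamma+X_{\Gamma'})$. We denote the corresponding basis element by $t_{\Gamma',\Gamma,u}$. Its dual is $t_{\Gamma,\Gamma',u}$.

Let $x=(g,\chi)\in V_0$. As in [L4], a bundle acts on the functions on $Y^g$ through the kernel given by the trace of $g$. Let $\mathbf E_x$ be the space of real functions on $Y^g$ which transform by $\chi$. It has an orthonormal basis $\epsilon_{x,\Gamma}$, indexed by the $\Gamma$ with $x\in X_\Gamma$. Here $\epsilon_{x,\Gamma}$ is the function $|\mathcal G/H_\Gamma|^{-1/2}\chi$ on $\mathcal G/H_\Gamma$.

We have $|H_\Gamma+H_{\Gamma'}|/|H_\Gamma\cap H_{\Gamma'}|=2^{\rho(X_\Gamma,X_{\Gamma'})}$. Summing over the support of the kernel we obtain
$$t_{\Gamma',\Gamma,u}\,\epsilon_{x,\Gamma}=2^{\rho(X_\Gamma,X_{\Gamma'})/2}(-1)^{(u,x)}\epsilon_{x,\Gamma'},\tag{b}$$
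where the right side is $0$ if $x\notin X_{\Gamma'}$. Thus $\mathbf E_x$ is simple, and $t_{w^{-1}}$ acts on it as the adjoint of $t_w$. Comparing the ranks of the $t_\Gamma$ and using 1.3(c), we see that $\mathbf E_x$ corresponds to $E_x$.

**2.3.** A *based module* is a unital $J_c$-module $M$ with a finite nonempty $\mathbf Z$-basis $\beta$ such that:

- each $t_w$ has a matrix with entries in $\mathbf N$;
- $t_{w^{-1}}$ has the transposed matrix;
- no proper nonempty subset of $\beta$ spans a submodule.

By positivity, the last condition means that for any $b,b'\in\beta$, the element $b'$ occurs in some $t_wb$.

**Proposition 2.4.** *The isomorphism classes of based modules are in bijection with the pairs $(L,\kappa)$, where $L$ is a Lagrangian and $\kappa\in\mathcal E(L)$. The module $M$ corresponding to $(L,\kappa)$ satisfies $\mathbf R\otimes M=\bigoplus_{x\in L\cap V_0}\mathbf E_x$.*

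Let $M$ be a based module. Give $\mathbf R\otimes M$ the inner product for which $\beta$ is orthonormal. It is then an orthogonal sum of copies of the $\mathbf E_x$.

The matrices of the $t_\Gamma$ are nonnegative with sum $1$, so they define a partition $\beta=\bigsqcup\beta_\Gamma$. The group $V$ acts on $\mathbf Z\beta_\Gamma$ through the elements $t_{\Gamma,\Gamma,u}$. These act by nonnegative orthogonal integer matrices, hence by permutations. The action on $\beta_\Gamma$ is transitive by 2.3.

If $\beta_\Gamma\ne\emptyset$, the characters of $V$ in $\mathbf R\beta_\Gamma$ therefore occur once each and form a group. In particular $\mathbf E_0$ occurs in $M$, so that every $\beta_\Gamma$ is nonempty. From 2.2(b) and 1.3(b) we see that
$$\mathbf R\otimes M=\bigoplus_{x\in S}\mathbf E_x$$
for a subset $S\subset V_0$ which satisfies $(S_1)$.

Let $U=S\cap X_\Gamma$. Each $b\in\beta_\Gamma$ has the form
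$$b=|U|^{-1/2}\sum_{x\in U}(-1)^{f_b(x)}\epsilon_{x,\Gamma},\tag{a}$$
where the functions $f_b:U\to\mathbf F_2$ run through a coset of the linear forms. Let $b'\in\beta_{\Gamma'}$, $U'=S\cap X_{\Gamma'}$ and $\rho=\rho(X_\Gamma,X_{\Gamma'})$. By 2.2(b), the coefficient of $b'$ in $t_{\Gamma',\Gamma,u}b$ is
$$2^{\rho/2}(|U||U'|)^{-1/2}\sum_{x\in U\cap U'}(-1)^{f_b(x)+f_{b'}(x)+(u,x)}.\tag{b}$$

A function with values $\pm1$ and nonnegative Fourier coefficients is a character. Indeed, its coefficients have sum at most $1$, while their squares have sum $1$. Hence:

(c) *The numbers* (b) *are nonnegative for all $u$ if and only if $f_b+f_{b'}$ is linear on $U\cap U'$. In that case they are not all zero, and the nonzero ones equal $2^{(\rho-\sigma)/2}$, where*
$$\sigma=\dim U/(U\cap U')+\dim U'/(U\cap U').$$

When $\rho=1$, integrality forces $\sigma=1$. This is $(S_2)$. By 1.6 we have $S=L\cap V_0$ for a unique Lagrangian $L$.

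By (c), $f_b(0)$ is independent of $b$. Changing the imbedding of $\mathbf E_0$ by a sign if necessary, we may assume that $f_b(0)=0$. Again by (c), the functions $\partial f_b$ agree wherever two of them are defined. They give an element $\kappa\in\mathcal Z(L)$. The $f_b$, $b\in\beta_\Gamma$, are exactly the functions $f$ on $U$ with $f(0)=0$ and $\partial f=\kappa$.

Conversely, let $L$ and $\kappa\in\mathcal Z(L)$ be given. The functions just described define, through (a), an orthonormal basis of $\bigoplus_{x\in L\cap V_0}\mathbf E_x$ which satisfies the linearity condition in (c). It remains to check that $\rho-\sigma$ is even and nonnegative.

It is even because $\rho(L,X_\Gamma)+\rho(L,X_{\Gamma'})\equiv\rho\bmod2$. For the inequality, set $Z=X_\Gamma\cap X_{\Gamma'}$. The spaces $X_\Gamma/Z$ and $X_{\Gamma'}/Z$ have dimension $\rho$ and are in perfect duality. The images of $U$ and $U'$ in them are orthogonal to each other, so $\sigma\le\rho$. We thus obtain a based module.

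Finally, an isomorphism between two such based modules is an isometry. It therefore acts on each $\mathbf E_x$ by a sign $(-1)^{f(x)}$, with $f(0)=0$. Such a map replaces $\kappa$ by $\kappa+\partial f$. Since $\partial$ kills the constant functions, 2.4 follows.

## 3. Proof of Theorem 0.5

**3.1.** Let $M$ be a based $J_c$-module. We regard $\mathcal A\otimes M$ as an $\mathcal H$-module through $\phi$. We show:

(a) *$\mathcal A\otimes M$, with the basis $\beta$, is a positive cell.*

For $b\in\beta_\Gamma$, let $\tau(b)$ be the left descent set of $w_\Gamma$. Then 0.2(i) follows from the formula for $C_sC_{w_\Gamma}$ in [KL] and from 2.1. Condition (iii) is clear. Condition (ii) holds because, by 2.1(a), an element occurring in $t_wb$ also occurs in $C_wb$.

For (iv), let $\zeta=\sum_wt_{w^{-1}}t_w$. This element is central, since $(t_w)$ and $(t_{w^{-1}})$ are dual bases for a symmetrizing trace on $J$. Its matrix on $M$ is symmetric and positive definite. With $a=\mathbf a(c)$, consider the form whose Gram matrix is
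$$v^{-2a}\sum_w{}^t\phi(T_w)\,\zeta^{-1}\phi(T_w).$$
Each $T_s$ is self-adjoint for this form, since right multiplication by $T_s$ has a symmetric matrix in the basis $(T_w)$. By 2.1(a), $v^{-a}\phi(T_w)$ acts as $t_w$ modulo $v^{-1}$. So the Gram matrix is $1$ modulo $v^{-1}$. This proves (a).

For $M=Jt_\Gamma$ this construction gives the module of the left cell $\Gamma$, see [L5, 18.10].

**3.2.** We show:

(a) *Every positive cell $\mathcal M$ arises as in* 3.1 *from a unique based module with the same basis.*

Over $\mathbf Q(v)$, the module $\mathcal M$ is obtained through $\phi$ from some $\mathbf Q\otimes J$-module $M'$. Let $a$ be the largest $\mathbf a(c)$ with $J_cM'\ne0$. By 2.1(a), $C_w$ acts as $0$ when $\mathbf a(w)>a$, and $\operatorname{tr}(C_wC_{w^{-1}})$ always has degree at most $2a$.

Suppose that the matrix of $C_w$ has leading term $v^mA$. By 0.2(iv), this trace has leading term $v^{2m}\operatorname{tr}(A\,{}^tA)$. Hence $m\le a$.

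For $\mathbf a(w)=a$, let $\theta_w$ be the coefficient of $v^a$ in the matrix of $C_w$. These are nonnegative integer matrices which multiply like the $t_w$. They satisfy $\theta_{w^{-1}}={}^t\theta_w$ and $\operatorname{tr}\theta_w=\operatorname{tr}(t_w,M')$. The $\theta_{w_\Gamma}$ are symmetric idempotent integer matrices, hence diagonal, and they are not all zero. Let $\beta'\neq\emptyset$ be the set of $b\in\beta$ fixed by one of them.

Let $b$ be fixed by $\theta_{w_\Gamma}$ and let $s$ be a simple reflection. We have
$$C_sC_{w_\Gamma}b=\sum_{z\in\Gamma}h_{s,w_\Gamma,z}C_zb.\tag{b}$$
Set $C'_sb=\sum_{z\in\Gamma}h_{s,w_\Gamma,z}\theta_zb$. This lies in the span of $\beta'$.

If $sw_\Gamma<w_\Gamma$, then $(v+v^{-1})C_{w_\Gamma}b$ is in the image of $C_s$ and involves $b$. So $s\in\tau(b)$, and $C_sb=C'_sb$.

If $sw_\Gamma>w_\Gamma$, the $h_{s,w_\Gamma,z}$ are constants. The right side of (b) is then $v^aC'_sb$ plus terms of lower degree. By positivity, the left side is at least $v^aC_sb$, coefficient by coefficient. So $s\notin\tau(b)$, and $C_sb\le C'_sb$.

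It follows that $\beta'$ spans a submodule, so $\beta'=\beta$. Thus the $\theta_w$ make $M=\mathbf Z\beta$ a unital $J$-module. Comparing traces and dimensions gives $\mathbf Q\otimes M\cong M'$.

The operators $C'_s=\phi(C_s)$ therefore define a representation with the same character as $\mathcal M$. At $v=1$, the nonnegative matrices $\sum_sC_s\le\sum_sC'_s$ have the same spectral radius. The first is irreducible by 0.2(ii). By the Perron–Frobenius theorem they are equal, so $C_s=C'_s$ for all $s$.

By 0.2(ii), only one $J_c$ acts nontrivially on $M$, and $M$ is a based module. It is unique by 2.1(a). This proves (a).

Theorem 0.5 now follows from 3.1(a), 3.2(a), 2.4 and 1.4(b).

**3.3.** We check that a positive cell is admissible in the sense of [S1]. This means that its graph is bipartite, and that $\mu(b,b')=\mu(b',b)$ when $\tau(b)$ and $\tau(b')$ are incomparable.

If $s\in\tau(b')-\tau(b)$, the equality $(C_sb,b')=(b,C_sb')$ shows that $\mu(b',b)$ is the coefficient of $v^{-1}$ in $(b,b')$. This gives the symmetry.

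The ring $J_c$ is graded by $l(w)-\mathbf a(c)$ modulo $2$. In classical types every character value $v^{l(w)}\operatorname{tr}(T_w)$ lies in $\mathbf Z[v^2]$. Hence an odd $t_w$ has trace zero on every module. Each $t_{\Gamma,\Gamma,u}$ has trace $1$ on $\mathbf E_0$, so it is even. The edges of the graph come from odd elements $t_z$. Thus every directed cycle has even length, and the graph, being strongly connected, is bipartite.

## 4. Proof of Theorem 0.8

**4.1.** By 2.2(a), $\mathcal J_c$ is Morita equivalent to the category of representations of $\mathcal G$. By [O], its indecomposable semisimple module categories are classified by the pairs $(K,\psi)$, where $K\subset\mathcal G$ is a subgroup and $\psi\in H^2(K,\mathbf C^*)$. The category attached to $(K,\psi)$ consists of the $\psi$-twisted $K$-equivariant bundles on $Y$. Its Grothendieck group is a based module, to which 2.4 attaches a Lagrangian $L$.

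Taking commutators identifies $\psi$ with an alternating form $\omega:K\times K\to\mathbf F_2$. Set
$$L(K,\psi)=\{(g,\chi)\in V;\ g\in K,\ \chi|_K=(-1)^{\omega(g,\cdot)}\}.$$
This is a Lagrangian. Every Lagrangian is obtained exactly once in this way: $K$ is its projection to $\mathcal G$, and $\omega$ is then read off from the formula.

The element $(g,\chi)\in V$ acts on the simple twisted bundles as translation by $g$ followed by tensor product with $\chi|_K$. For $g\in K$, the equivariant structure identifies the translate of a bundle with its tensor product by $(-1)^{\omega(g,\cdot)}$. Hence $L(K,\psi)$ fixes every basis element.

By 2.2(b), $L(K,\psi)$ is therefore orthogonal to $L\cap V_0$. By 1.4(b) it is orthogonal to $L$, so $L=L(K,\psi)$. Thus each Lagrangian comes from exactly one module category. Theorem 0.8 follows.

## 5. Proof of Theorem 0.9

**5.1.** Assume that $d\ge6$. Let $X_\emptyset\in\mathcal F$ be spanned by the parallel arcs $r_i=\{i,N+1-i\}$, $i\in[1,d+1]$. For $i\in[1,d]$ set
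$$p_i=r_1+\dots+r_i,\qquad q_i=e_i\ \ (i\text{ odd}),\qquad q_i=e_{N-i}\ \ (i\text{ even}).$$
The form $Q$ vanishes on these vectors. We have $(p_i,p_j)=(q_i,q_j)=0$ and $(p_i,q_j)=\delta_{ij}$.

For $I\subset[1,d]$, let $X_I$ be spanned by the $q_i$, $i\in I$, and the $p_i$, $i\notin I$. It is obtained from $X_\emptyset$ by the operations $[q_i]$, $i\in I$. Hence $X_I\in\mathcal F$ by 1.3(a).

**5.2.** Let $R_1,R_2,R_3$ be the residue classes modulo $3$ in $[1,d]$. For a subset $I_m\subset R_m$ of even cardinal, set
$$x_m(I_m)=\sum_{i\in I_m}q_i+\sum_{i\in R_m-I_m}p_i.$$
For fixed $m$, the span of these vectors consists of the vectors themselves and the sums of an even number of the $p_i+q_i$, $i\in R_m$. It has dimension $|R_m|$, and $Q$ vanishes on it. The sum of the three spans is a Lagrangian $\tilde L$.

Each $x_m(I_m)$ pairs to $1$ with $\sum_{i=1}^3(p_i+q_i)$. So the sums of an even number of these vectors form a hyperplane of $\tilde L$. Let $L$ be the other Lagrangian which contains this hyperplane.

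We call $I\subset[1,d]$ *even* if each $I_m=I\cap R_m$ has even cardinal. For even $I$, the space $\tilde L\cap X_I$ has the basis $x_1(I_1),x_2(I_2),x_3(I_3)$. Applying 1.2(a) to $\tilde L$, $L$ and $X_I$, we get
$$L\cap X_I=P_I:=\langle x_1(I_1)+x_2(I_2),\ x_2(I_2)+x_3(I_3)\rangle.\tag{a}$$
The planes $P_I$ are distinct and lie in $\mathcal P(L)$.

**5.3.** Let $\Sigma$ be the set of $i\in[2,d-1]$ with $i\equiv2\bmod4$. It has $\lfloor(d+1)/4\rfloor$ elements. We show:

(a) *If $I\subset\Sigma$ is even, then $X_I$ is the only member of $\mathcal F$ which contains $P_I$.*

Colour the $N$ points by the four linear forms on $P_I$, in such a way that the colours of distinct points $j,k$ differ by $(\cdot,\{j,k\})$. A matching gives a member of $\mathcal F$ containing $P_I$ exactly when each of its arcs joins points of equal colour.

Let $\gamma_m$ be the coefficient of $x_m(I_m)$, regarded as a form on $P_I$, with $m$ read modulo $3$. These are the three nonzero forms on $P_I$.

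The matching of $X_I$ is obtained by replacing $r_i,r_{i+1}$ with $e_i,e_{N-i}$ for each $i\in I$. Its arcs cut the disc into regions, each bounded by one, two or four arcs.

A region with two arcs is bounded by $r_j,r_{j+1}$, whose colours differ by $(\cdot,q_j)=\gamma_j$. A region with four arcs is bounded by $e_i,r_{i-1},e_{N-i},r_{i+2}$ with $i\in I$. The colours of the last three differ from that of $e_i$ by
$$(\cdot,q_{i-1})=\gamma_{i-1},\qquad(\cdot,p_{i-1}+p_i)=\gamma_i,\qquad(\cdot,q_{i+1})=\gamma_{i+1}.$$
Thus the arcs bounding any one region have distinct colours.

Let $\mathcal T$ be the tree in which each vertex lies on one edge of each colour. Reading the colours of $1,\dots,N$ gives a walk in $\mathcal T$. For any noncrossing matching which joins equal colours, the two steps of an arc traverse the same edge of $\mathcal T$. This follows by induction on the length of the arc.

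The regions and arcs of $X_I$ are the vertices and edges of a tree, which the walk maps to $\mathcal T$. We have just seen that this map is locally injective, so it is injective. Each edge used by the walk is therefore used by exactly two steps. Hence the walk determines the matching. This proves (a).

**5.4.** For an even $I\subset\Sigma$, let $\kappa_I$ be the function on $\mathcal P(L)$ which is $1$ at $P_I$ and $0$ elsewhere. By 5.2(a) and 5.3(a), $\kappa_I\in\mathcal Z(L)$.

Set $I^0_m=\{m,m+3\}\subset R_m$; this set is not contained in $\Sigma$. For $\kappa\in\mathcal Z(L)$ let
$$\lambda_I(\kappa)=\sum_{I'}\kappa(P_{I'}),$$
where $I'$ runs over the eight even sets with $I'_m\in\{I_m,I^0_m\}$ for $m=1,2,3$.

The eight planes are arranged like the faces of an octahedron, with their nonzero vectors as its edges. So every vector lies in an even number of them. Hence $\lambda_I(\partial f)=0$ for all $f$, and $\lambda_I$ is a linear form on $\mathcal E(L)$.

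The only one of the eight sets $I'$ which is contained in $\Sigma$ is $I$ itself. Thus $\lambda_I(\kappa_{I''})=\delta_{I,I''}$ for even subsets $I,I''$ of $\Sigma$. It follows that $\dim\mathcal E(L)$ is at least the number of even subsets of $\Sigma$. This number is at least $\max(1,2^{|\Sigma|-3})$.

**5.5.** By [L1, 4.5, 4.6], a family with a given $d\ge1$ exists in type $B_n$ or $C_n$ exactly when $n\ge d^2+d$. It exists in type $D_n$ exactly when $n\ge(d+1)^2$. Together with 5.4 and 0.8, this proves 0.9(a).

The largest $d$ occurring for $W$ is $\sqrt n+O(1)$, so the lower bound in 0.9(b) follows from 0.9(a). There are $2^{O(n)}$ families, and each has at most $2^{2d^2}$ Lagrangians. By 0.8 there are therefore $2^{O(n)}$ categorifiable cells. Finally, $\dim\mathcal E(L)\le|\mathcal P(L)|\le4^d$, which gives the upper bound. Theorem 0.9 is proved.
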